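# A short proof of rough-data well-posedness in one-dimensional nonlinear thermoelasticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Winkler proved that the system $u_{tt}=u_{xx}-f(\theta)_x$, $\theta_t=\theta_{xx}-f(\theta)u_{xt}$ on a bounded interval is globally well-posed for data in $H_0^1\times L^2\times L^2$ with nonnegative temperature. We give a short, self-contained proof by a contraction argument in the solution space itself. One product inequality yields local existence, uniqueness and Lipschitz dependence. One energy computation yields nonnegativity and global existence. Neither the system nor the data is regularized, and the hypothesis $f'>0$ is not needed.

## 1. Introduction

### The theorem

Let $\Omega\subset\mathbb R$ be a bounded open interval. We consider

$$
\begin{cases}
u_{tt}=u_{xx}-f(\theta)_x,\qquad \theta_t=\theta_{xx}-f(\theta)u_{xt} & \text{in }\Omega\times(0,\infty),\\
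u=0,\qquad \theta_x=0 & \text{on }\partial\Omega\times(0,\infty),\\
(u,u_t,\theta)|_{t=0}=U_0:=(u_0,u_1,\theta_0).
\end{cases}\tag{1}
$$

We assume that $f\in C^1([0,\infty))$ and that, for some $L>0$ and all $r,s\ge0$,

$$
f(0)=0,\qquad |f'(s)|\le L,\qquad |f'(r)-f'(s)|\le L|r-s|.\tag{F}
$$

Write $\|\cdot\|$ for the norm of $L^2=L^2(\Omega)$, and $\|\cdot\|_{p,q}$ for that of $L^p(0,T;L^q(\Omega))$. We use the Banach spaces

$$
\begin{aligned}
\mathcal H&=H_0^1\times L^2\times L^2, & |U_0|&=\|u_{0x}\|+\|u_1\|+\|\theta_0\|,\\
E_T&=C([0,T];H_0^1)\cap C^1([0,T];L^2), & \|u\|_E&=\max_{[0,T]}\big(\|u_x\|+\|u_t\|\big),\\
X_T&=C([0,T];L^2)\cap L^2(0,T;H^1), & \|\theta\|_X&=\|\theta\|_{\infty,2}+\|\theta_x\|_{2,2}.
\end{aligned}
$$

As in [9, Definition 1.1], a pair $(u,\theta)\in E_T\times X_T$ is a *weak solution* of (1) on $(0,T)$ if $\theta\ge0$ a.e. and

$$
\begin{aligned}
\int_0^T\!\!\int_\Omega\big(u\varphi_{tt}+u_x\varphi_x+f(\theta)_x\varphi\big)&=\int_\Omega\big(u_1\varphi(0)-u_0\varphi_t(0)\big),\\
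\int_0^T\!\!\int_\Omega\big(-\theta\psi_t+\theta_x\psi_x-u_t\,(f(\theta)\psi)_x\big)&=\int_\Omega\theta_0\psi(0)
\end{aligned}\tag{2}
$$

for all $\varphi\in C_c^\infty(\Omega\times[0,T))$ and $\psi\in C_c^\infty(\overline\Omega\times[0,T))$. The integrability conditions listed in that definition hold automatically in $E_T\times X_T$.

**Theorem.** *Assume (F). For every $U_0\in\mathcal H$ with $\theta_0\ge0$ there is exactly one pair $(u,\theta)$ on $\Omega\times[0,\infty)$ which, for every $T>0$, belongs to $E_T\times X_T$ and is a weak solution of (1) on $(0,T)$.*

*Moreover, for all $T,\varrho>0$ there is $\Lambda=\Lambda(T,\varrho,\Omega,L)$ such that any two of these solutions with $|U_0|,|\hat U_0|\le\varrho$ satisfy, on $[0,T]$,*

$$
\|u-\hat u\|_E+\|\theta-\hat\theta\|_X\le\Lambda\,|U_0-\hat U_0|.\tag{3}
$$

Winkler's main theorem [9, Theorem 1.2] is the first assertion under the additional hypotheses $f\in C^2$ and $f'>0$. Estimate (3) contains his continuous dependence result [9, Proposition 1.3].

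### Previous results

Slemrod [6] obtained local smooth solutions, and global ones for small data, in one-dimensional nonlinear thermoelasticity. For linear $f$, Bies and Cieślak [1] proved global existence and uniqueness for large data in $H^2\times H^1\times H^1$ with strictly positive temperature. Bies and Fuest [2] extended this to nonlinear increasing $f$ and temperature-dependent conductivity, using a half-Galerkin scheme, Moser iteration and higher-order estimates. Winkler [8] constructed global weak solutions for $\theta_0\in L^1$, without uniqueness.

To our knowledge, the only proof of well-posedness in $\mathcal H$ is that of [9]. There, uniqueness follows from term-by-term difference estimates and Steklov averaging. Existence requires a separate construction:

1. A fourth-order parabolic regularization is solved classically.
2. Its convergence to a weak solution, and pointwise upper and lower temperature bounds, are imported from [8].
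3. A higher-order estimate is proved for short times.
4. Continuity in time is recovered by comparing solutions with their time shifts.
5. A second approximation passes from smooth to rough data.

### What is new

The proof below needs none of these five stages. Its main observation is that the product inequality of Lemma 2 controls all the coupling terms, even when the temperature inside $f$ is replaced by an arbitrary element of $X_T$. The estimate that gives uniqueness therefore also gives existence, and continuity in time comes with the function space. As a by-product, $f$ need not be monotone or $C^2$.

The only facts used from PDE theory are solvability and the energy identities for the linear wave and heat equations. They are stated in Lemma 1 and proved by Fourier series in the appendix.

Several ideas are borrowed. The norms for differences, the Lipschitz form of (3), and the $L^2$ bound for $\theta$ appear in [9, Lemmas 3.3 and 4.6]. Letting the existence time depend on the profile of the data, and not only on their norm, is a familiar device from critical problems [3, 4]. Testing with the negative part is Stampacchia's truncation method.

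## 2. The linear problem

From now on $C$ denotes constants that depend only on $\Omega$ and $L$. We set $f(s)=f'(0)s$ for $s<0$, so that (F) holds on all of $\mathbb R$. Let $V=H^1(\Omega)$, with $\|z\|_V^2=\|z\|^2+\|z_x\|^2$ and dual $V'$.

Averaging $z(x)^2\le z(y)^2+2\|z\|\|z_x\|$ over $y\in\Omega$ gives

$$
\|z\|_{L^\infty}^2\le C\|z\|\,\|z\|_V\qquad(z\in V).\tag{4}
$$

Squaring and integrating in time, we get

$$
\|a\|_{4,\infty}\le C\|a\|_X\qquad(a\in X_T,\ T\le1).\tag{5}
$$

The following lemma is classical; see [5, Chapter 3] and [7], or the appendix.

**Lemma 1.** *Let $T>0$ and $U_0\in\mathcal H$.*

*(a) For $g\in L^2(0,T;L^2)$ there is exactly one $u\in E_T$ with $(u,u_t)(0)=(u_0,u_1)$ and $u_{tt}=u_{xx}+g$ in $L^2(0,T;H^{-1})$. It satisfies*

$$
\frac12\frac{d}{dt}\big(\|u_t\|^2+\|u_x\|^2\big)=\int_\Omega gu_t,
\qquad
\|u\|_E\le C\big(\|u_{0x}\|+\|u_1\|+\|g\|_{1,2}\big).\tag{6}
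$$

*(b) For $F\in L^2(0,T;V')$ there is exactly one $\theta\in X_T\cap H^1(0,T;V')$ with $\theta(0)=\theta_0$ such that, for a.e. $t$, $\langle\theta_t,\varphi\rangle+\int_\Omega\theta_x\varphi_x=\langle F,\varphi\rangle$ for all $\varphi\in V$. Both $z=\theta$ and $z=\min(\theta,0)$ satisfy*

$$
\frac12\frac{d}{dt}\|z\|^2+\|z_x\|^2=\langle F,z\rangle.\tag{7}
$$

*The functions differentiated in (6) and (7) are absolutely continuous on $[0,T]$.*

Given $U_0\in\mathcal H$ and $a\in L^2(0,T;V)$, consider the *frozen system*

$$
\begin{cases}
u_{tt}=u_{xx}-f(a)_x,\\[2pt]
\langle\theta_t,\varphi\rangle+\displaystyle\int_\Omega\theta_x\varphi_x=\int_\Omega u_t\,(f(a)\varphi)_x\qquad(\varphi\in V),\\[2pt]
(u,u_t,\theta)(0)=U_0.
\end{cases}\tag{8}
$$

It has exactly one solution $(u,\theta)\in E_T\times X_T$ in the sense of Lemma 1. Indeed, $\|f(a)\|_V\le L\|a\|_V$, so part (a) determines $u$. By (4), the right side of the second equation is then bounded in modulus by $C\|u\|_E\|a(t)\|_V\|\varphi\|_V$. It thus defines an element of $L^2(0,T;V')$, and part (b) determines $\theta$.

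We call $(u,\theta)\in E_T\times X_T$ a *solution on $[0,T]$* if (8) holds with $a=\theta$. No sign condition is imposed here. Solutions can be restricted, translated in time, and joined at a time where the states $(u,u_t,\theta)$ agree.

For pairs in $E_T\times X_T$, being a solution is equivalent to (2). Integration by parts in time gives (2) from (8). Conversely, insert products $\zeta(t)\chi(x)$ into (2). Taking $\zeta\in C_c^\infty(0,T)$ gives the two equations in (8), because $C_c^\infty(\Omega)$ is dense in $H_0^1$ and $C^\infty(\overline\Omega)$ is dense in $V$. Taking $\zeta(0)$ and $\zeta'(0)$ arbitrary then gives the initial values. So the weak solutions in the theorem are exactly the solutions with $\theta\ge0$.

## 3. The main estimate

**Lemma 2.** *For $T\le1$ and $a,b,\varphi\in X_T$,*

$$
\big\|\big((f(a)-f(b))\varphi\big)_x\big\|_{1,2}\le C\big(T^{1/4}+\|b_x\|_{2,2}\big)\,\|a-b\|_X\,\|\varphi\|_X.
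$$

*Proof.* Put $c=a-b$. Since $(f(a)-f(b))_x=f'(a)c_x+(f'(a)-f'(b))b_x$, assumption (F) gives

$$
\big|\big((f(a)-f(b))\varphi\big)_x\big|\le L\big(|1\cdot c\cdot\varphi_x|+|1\cdot\varphi\cdot c_x|+|c\cdot\varphi\cdot b_x|\big).
$$

Apply Hölder's inequality $\|pqr\|_{1,2}\le\|p\|_{4,\infty}\|q\|_{4,\infty}\|r\|_{2,2}$ to each of the three terms, and use $\|1\|_{4,\infty}=T^{1/4}$ and (5). ∎

**Lemma 3.** *For each $M\ge1$ there is $K=K(M,\Omega,L)\ge1$ with the following property. Let $T\le1$, and let $(u,\theta)$ and $(\hat u,\hat\theta)$ solve (8) for $(U_0,a)$ and $(\hat U_0,\hat a)$ in $\mathcal H\times X_T$, respectively. If $|U_0|,\|a\|_X,\|\hat a\|_X\le M$, then*

$$
\|u-\hat u\|_E+\|\theta-\hat\theta\|_X\le K\Big[\,|U_0-\hat U_0|+\big(T^{1/4}+\|\hat a_x\|_{2,2}\big)\|a-\hat a\|_X\Big].
$$

*Proof.* Let $R$ be the expression in square brackets, and put $g=f(a)-f(\hat a)$. Lemma 2, applied to the pairs $(a,\hat a)$, $(a,0)$ and $(\hat a,0)$, shows that for all $\varphi\in X_T$,

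$$
\|(g\varphi)_x\|_{1,2}\le CR\|\varphi\|_X,
\qquad
\|(f(a)\varphi)_x\|_{1,2}+\|(f(\hat a)\varphi)_x\|_{1,2}\le CM\|\varphi\|_X.\tag{9}
$$

First take $\varphi=1$. The wave estimate in (6) gives

$$
\|u-\hat u\|_E\le CR,\qquad \|u\|_E\le CM.
$$

Next let $d=\theta-\hat\theta$. Apply (7) to the difference of the two heat equations, and use (9) with $\varphi=d$:

$$
\begin{aligned}
\frac12\|d(t)\|^2+\int_0^t\|d_x\|^2
&=\frac12\|d(0)\|^2+\int_0^t\!\!\int_\Omega\Big(u_t\,(gd)_x+(u_t-\hat u_t)\,(f(\hat a)d)_x\Big)\\
&\le\frac12R^2+CMR\,\|d\|_X.
\end{aligned}
$$

Hence $\|d\|_X^2\le CR^2+CMR\|d\|_X$, and so $\|d\|_X\le CMR$. ∎

## 4. Proof of the theorem

### Step 1. Local existence for every $U_0\in\mathcal H$

For $a\in X_T$, let $\Phi(a)\in X_T$ be the component $\theta$ of the solution of (8). We need a fixed point of $\Phi$.

Since $f(0)=0$, the function $h=\Phi(0)$ solves the unforced heat equation with initial value $\theta_0$. By (7), $\|h\|_X\le2\|\theta_0\|$. Moreover, $\|h_x\|_{2,2}\to0$ as $T\to0$, because $\|h_x(t)\|^2$ is a fixed integrable function of $t$.

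Set $M=2|U_0|+1$, take $K$ from Lemma 3, and put $\delta=1/(6K)$. Choose $T\in(0,1]$ so small that

$$
KMT^{1/4}\le\delta,\qquad \|h_x\|_{2,2}\le\delta.
$$

Let $B=\{a\in X_T:\|a-h\|_X\le\delta\}$. Every $a\in B$ satisfies $\|a\|_X\le M$ and $\|a_x\|_{2,2}\le2\delta$. For $a,b\in B$, Lemma 3 with $\hat a=0$ and with $\hat a=b$ gives

$$
\|\Phi(a)-h\|_X\le KT^{1/4}M\le\delta,
\qquad
\|\Phi(a)-\Phi(b)\|_X\le3K\delta\,\|a-b\|_X=\tfrac12\|a-b\|_X.
$$

Thus $\Phi$ is a contraction of the closed ball $B$ into itself. Its fixed point yields a solution on $[0,T]$.

### Step 2. Uniqueness and stability

Let $T>0$ be arbitrary, and let $(u,\theta)$ and $(\hat u,\hat\theta)$ be any two solutions on $[0,T]$. Choose $M\ge1$ bounding both $\|u\|_E+\|\theta\|_X$ and $\|\hat u\|_E+\|\hat\theta\|_X$. Take $K$ from Lemma 3 and put $\delta=1/(4K)$.

Divide $[0,T]$ into $N=\lceil(T+M^2)/\delta^4\rceil$ consecutive intervals $I_1,\dots,I_N$ on which the continuous, strictly increasing function $t\mapsto t+\int_0^t\|\hat\theta_x\|^2$ has equal increments. These increments are at most $\delta^4$, so

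$$
|I_j|^{1/4}+\|\hat\theta_x\|_{L^2(\Omega\times I_j)}\le2\delta=\frac1{2K}.
$$

Let $D_j$ be the quantity $\|u-\hat u\|_E+\|\theta-\hat\theta\|_X$ computed on $I_j$, and let $D_0=|U_0-\hat U_0|$. The two states at the left endpoint of $I_j$ have norm at most $M$ and differ by at most $D_{j-1}$. Lemma 3 on $I_j$, with $a=\theta$ and $\hat a=\hat\theta$, therefore gives $D_j\le KD_{j-1}+\frac12D_j$. Thus $D_j\le(2K)^jD_0$, and summing over $j$ yields

$$
\|u-\hat u\|_E+\|\theta-\hat\theta\|_X\le2(2K)^N\,|U_0-\hat U_0|\qquad\text{on }[0,T].\tag{10}
$$

In particular, solutions with the same data coincide.

### Step 3. Nonnegativity and a priori bounds

Let $(u,\theta)$ be a solution on $[0,T]$ with $\theta_0\ge0$. Let $z$ be either $\theta$ or $\min(\theta,0)$. In both cases $f(\theta)z=f(z)z$, and so $|(f(\theta)z)_x|\le2L|z||z_x|$. By (7), (4) and Young's inequality,

$$
\begin{aligned}
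\frac12\frac d{dt}\|z\|^2+\|z_x\|^2
&\le2L\|u_t\|\,\|z\|_{L^\infty}\|z_x\|
\le C\|u_t\|\,\|z\|^{1/2}\|z\|_V^{3/2}\\
&\le\frac12\|z\|_V^2+C\|u_t\|^4\|z\|^2.
\end{aligned}
$$

Gronwall's lemma gives

$$
\|z(t)\|^2+\int_0^t\|z_x\|^2\le\|z(0)\|^2\exp\Big(\big(1+C\|u_t\|_{\infty,2}^4\big)\,t\Big).\tag{11}
$$

For $z=\min(\theta,0)$ we have $z(0)=0$. Hence $z\equiv0$, that is, $\theta\ge0$.

Now take $\varphi=1$ in (8) and add the identity in (6). The terms $\pm\int_\Omega u_tf(\theta)_x$ cancel, so

$$
\frac12\|u_t\|^2+\frac12\|u_x\|^2+\int_\Omega\theta\quad\text{is constant in time.}
$$

Since $\theta\ge0$, this bounds $\|u\|_E$ in terms of $|U_0|$ and $\Omega$. Inserting this bound into (11) with $z=\theta$, we obtain

$$
\|u\|_E+\|\theta\|_X\le M(T,\varrho)\qquad\text{whenever }|U_0|\le\varrho.\tag{12}
$$

Here $M(T,\varrho)\ge1$ is finite for all $T,\varrho>0$, is nondecreasing in $T$, and otherwise depends only on $\Omega$ and $L$.

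### Step 4. Global existence

Let $U_0\in\mathcal H$ with $\theta_0\ge0$, and let $T^*$ be the supremum of all $T$ for which a solution on $[0,T]$ exists. By Step 1, $T^*>0$. By Step 2, these solutions are restrictions of one pair $(u,\theta)$ defined on $[0,T^*)$.

Suppose $T^*<\infty$. Then $\theta\in L^2(0,T^*;V)$ by (12). The frozen system (8) with $a=\theta$ therefore has a solution in $E_{T^*}\times X_{T^*}$. By uniqueness for (8), this solution agrees with $(u,\theta)$ on $[0,T]$ for every $T<T^*$. So $(u,\theta)$ extends to a solution on the closed interval $[0,T^*]$. Step 1, started from $(u,u_t,\theta)(T^*)\in\mathcal H$, continues it beyond $T^*$, which is a contradiction.

Hence $T^*=\infty$. By Step 3, $\theta\ge0$, so $(u,\theta)$ is a weak solution on every $(0,T)$. It is unique by Step 2. Finally, (3) is (10) with $M=M(T,\varrho)$ from (12). ∎

## Appendix. Proof of Lemma 1

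Let $(e_k)$ be the $L^2$-orthonormal sine basis in (a) and the cosine basis in (b), with $-e_k''=\lambda_ke_k$. The truncations $P_nw=\sum_{k\le n}\langle w,e_k\rangle e_k$ are orthogonal projections converging strongly to the identity. This holds in $H_0^1$ and $L^2$ in case (a), and in $V$, $L^2$ and $V'$ in case (b). By dominated convergence, $P_ng\to g$ in $L^2(0,T;L^2)$ and $P_nF\to F$ in $L^2(0,T;V')$.

**(a)** The Fourier coefficients of any solution satisfy $c_k''+\lambda_kc_k=\int_\Omega ge_k$ with prescribed initial values. This proves uniqueness.

Conversely, define $c_k$ by these equations. Then $u^n=\sum_{k\le n}c_ke_k$ solves the problem with data $P_nu_0$, $P_nu_1$, $P_ng$. Multiplying by $c_k'$ and summing gives the identity in (6) for $u^n$ and for $u^n-u^m$, with their respective data. The identity implies the estimate in (6), because integrating it gives

$$
\|u\|_E^2\le C\big(\|u_{0x}\|+\|u_1\|\big)^2+C\|g\|_{1,2}\|u\|_E.
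$$

So $(u^n)$ is a Cauchy sequence in $E_T$. The equation, the integrated identity and the estimate all pass to the limit.

**(b)** The coefficients of any solution satisfy $c_k'+\lambda_kc_k=\langle F,e_k\rangle$ with prescribed initial values, which proves uniqueness.

Conversely, define $c_k$ by these equations and put $\theta^n=\sum_{k\le n}c_ke_k$. For $w=\theta^n-\theta^m$, multiplying by $c_k$ and summing gives

$$
\frac12\frac d{dt}\|w\|^2+\|w_x\|^2=\langle(P_n-P_m)F,w\rangle\le\frac12\|(P_n-P_m)F\|_{V'}^2+\frac12\|w\|_V^2.
$$

By Gronwall's lemma, $\theta^n$ converges in $X_T$ to some $\theta$. The equation for $\theta^n$ then shows that $\theta_t^n\to\theta_t$ in $L^2(0,T;V')$ and that $\theta$ is a solution.

To prove (7), let $G(s)=s$ or $G(s)=\min(s,0)$, and put $z^n=G(\theta^n)$ and $z=G(\theta)$. In both cases $(G^2/2)'=G$, so the ordinary chain rule gives

$$
\frac12\|z^n(t)\|^2-\frac12\|z^n(0)\|^2=\int_0^t\langle\theta^n_t,z^n\rangle.
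$$

The sequence $z^n$ converges to $z$ in $C([0,T];L^2)$. It is bounded in $L^2(0,T;V)$, so it also converges weakly to $z$ there. The identity therefore holds for $\theta$ and $z$. Finally, $\theta_xz_x=z_x^2$ a.e., so the equation gives $\langle\theta_t,z\rangle=\langle F,z\rangle-\|z_x\|^2$. This proves (7). ∎
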